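\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}

\title[Local vanishing without minimal models]{Local vanishing for $F$-pure threefolds without the minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Kawakami's Grauert--Riemenschneider vanishing theorem for normal $F$-pure threefolds in characteristic $p>5$. It uses neither the minimal model program nor any vanishing theorem for klt threefolds or log del Pezzo surfaces. With one further known result, the argument also covers $p=3$ and $p=5$.
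\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the cohomology of the canonical sheaf on a resolution of an $F$-pure threefold.

\subsection{Grauert--Riemenschneider vanishing}
In positive characteristic, a resolution $\pi\colon Y\to X$ of a threefold can have $R^1\pi_*\omega_Y\neq0$. For $p=2$ this happens even when $X$ is terminal and $F$-pure \cite{Tot19,BBK}. Kawakami proved the following.

\begin{theo}[\cite{Kaw26}]\label{thm:GR}
Let $X$ be a normal $F$-pure threefold over a perfect field of characteristic $p>5$. Then every resolution $\pi\colon Y\to X$ satisfies
\[
R^j\pi_*\omega_Y=0\quad\text{for all } j>0.
\]
\end{theo}

His proof chooses a boundary, runs the minimal model program \cite{Kol21} to reach an $F$-split dlt modification, and applies the vanishing theorem for klt threefolds \cite{BK23}. That theorem rests on another run of the program and on Kawamata--Viehweg vanishing for log del Pezzo surfaces \cite{ABL22}, hence on the classification of those of rank one \cite{Lac24}.

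We use none of these results. Our argument is longer than Kawakami's deduction from them, but it needs only resolution of singularities, independence of the resolution, duality, the Cartier isomorphism, and the vanishing theorem for surfaces. It has three steps. Let $M$ be the Matlis dual of a stalk of $R^1\pi_*\omega_Y$.
\begin{enumerate}
\item By Serre vanishing, no nonzero class in $M$ lifts to Witt vectors of large length.
\item $F$-purity leaves very little room for an obstruction to lifting. If $p>2$ and $M\neq0$, the singularity must be Gorenstein and canonical, with $R^1\pi_*\sO_Y=0$.
\item If $p>5$, such a point has an explicit crepant blow-up, and we conclude by induction.
\end{enumerate}

\subsection{Small characteristics}
The first two steps also give the following, which is not needed for Theorem \ref{thm:GR}.

\begin{theo}\label{thm:small}
Let $X$ be a normal threefold over a perfect field of characteristic $p>0$. The conclusion of Theorem \ref{thm:GR} holds if
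\begin{enumerate}
\item[\textup{(1)}] $X$ is $F$-pure and $p>2$, or
\item[\textup{(2)}] $X$ is $F$-rational.
\end{enumerate}
\end{theo}

The cases $p=3,5$ of (1) were left open in \cite{Kaw26}. For them we quote a theorem of \cite{BBK} whose proof does use the minimal model program. Part (2) implies that $F$-rational threefolds have rational singularities, a problem raised in \cite[Section 1.2]{Bau26}. See \cite{BKR} for the strongly $F$-regular case.

\subsection{Related work}
The closest precedent for the first step is Baudin's vanishing theorem for Witt canonical sheaves, proved with rigid cohomology, and his application of it to $F$-rational threefolds up to Frobenius nilpotence \cite{Bau26}. We use instead Tanaka's Witt divisorial sheaves \cite{Tan22} and Serre's exact sequence \cite{Ser58}, combined as in the theory of quasi-$F$-splittings \cite{KTT}. The twisting argument in the second step is modeled on Labute's construction of the canonical character of a Demushkin group \cite{Lab67}. The blow-ups and the induction in the third step are those of Reid \cite{Rei80}; we check crepancy by a determinant computation.

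\section{Preliminaries}

\subsection{Notation and terminology}\label{ss:notation}
A \emph{resolution} is a projective birational morphism from a regular scheme. Resolutions and log resolutions of quasi-projective threefolds exist \cite{CP}, and the sheaves $R^j\pi_*\omega_Y$ and $R^j\pi_*\sO_Y$ do not depend on the resolution \cite{CR11}. Our theorems are local on $X$. Since the ground field $k$ is perfect, they can be checked over its algebraic closure. We therefore assume that $k$ is algebraically closed.

For a group $N$ with a Frobenius action $F$, we put $N^F=\ker(F-1)$. If $N$ is a $W(k)$-module of finite length and $F$ is semilinear, then $N$ is functorially the direct sum of a part where $F$ is nilpotent and a part where $F$ is bijective. If $N$ is a finite-dimensional $k$-vector space, then $F-1$ is surjective and the bijective part is $N^F\otimes_{\F_p}k$.

\subsection{$F$-pure singularities}
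A normal variety $X$ is \emph{$F$-pure} if $\sO_X\to F_*\sO_X$ splits locally. Maps $\varphi\colon F_*\sO_X\to\sO_X$ correspond to sections $\sigma$ of $\sO_X((1-p)K_X)$ by the rule
\begin{equation}\label{eq:splitting}
\varphi(r)\eta=C(r\sigma\eta^{p}),
\end{equation}
where $\eta$ is any rational top form and $C$ is the Cartier operator.

\subsection{Cartier operators and Witt vectors}
Let $Y$ be a smooth variety with function field $K$, let $E$ be a reduced snc divisor, and let $\Delta$ be a $\Q$-divisor supported on $E$. Write $\sO_Y(\Delta)=\sO_Y(\lfloor\Delta\rfloor)$ and $\Omega(\Delta)=\Omega^1_Y(\log E)\otimes\sO_Y(\Delta)$. By the Cartier isomorphism in the form of \cite[Lemma 3.3]{Har98}, $C$ maps the closed forms in $\Omega(p\Delta)$ to $\Omega(\Delta)$, with kernel $d\sO_Y(p\Delta)$.

Following \cite{Tan22}, let $W_n\sO_Y(\Delta)\subseteq W_nK$ be the sheaf of Witt vectors $(a_0,\dots,a_{n-1})$ with $a_i\in\sO_Y(p^i\Delta)$. It is an iterated extension of the sheaves $\sO_Y(p^i\Delta)$ for $0\leq i<n$. Serre's map
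\[
\delta_n\colon W_nK\to\Omega^1_K,\qquad (a_0,\dots,a_{n-1})\mapsto\sum_i a_i^{p^{n-1-i}-1}da_i,
\]
is additive, with kernel $F(W_nK)$ \cite[Section 7]{Ser58}. The formula shows that $\delta_n(Va)=\delta_{n-1}(a)$ and $C^{n-1}\delta_n(a)=da_0$.

\begin{lem}[\textup{cf.~\cite[Section 5]{KTT}}]\label{lem:Serre}
The sequence of abelian sheaves
\[
0\to W_n\sO_Y(\Delta)\xrightarrow{F}W_n\sO_Y(p\Delta)\xrightarrow{\delta_n}\Omega(p^n\Delta)
\]
is exact, and the cokernel of $\delta_n$ has no nonzero local section with nowhere dense support.
\end{lem}
\begin{proof}
Exactness follows from the definitions and the description of $\ker\delta_n$. Let $\theta$ be a local section of $\Omega(p^n\Delta)$ of the form $\delta_n(a)$ with $a\in W_nK$. We show by induction on $n$ that $\theta$ comes locally from $W_n\sO_Y(p\Delta)$, the case $n=0$ being trivial.

The form $da_0=C^{n-1}\theta$ lies in $\Omega(p\Delta)$ and is killed by $C$. So locally $a_0=b+c^p$ with $b\in\sO_Y(p\Delta)$ and $c\in K$. Write $a=[b]+F[c]+Va'$. Then $\delta_{n-1}(a')=\theta-\delta_n([b])$ lies in $\Omega(p^n\Delta)$. By induction, applied to $p\Delta$, it equals $\delta_{n-1}(a'')$ with $a''\in W_{n-1}\sO_Y(p^2\Delta)$. Hence $\theta=\delta_n([b]+Va'')$.
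\end{proof}

\section{Proof of main theorems}

Let $X$ be a normal affine threefold. We choose a resolution $\pi\colon Y\to X$ carrying an effective $\pi$-anti-ample divisor with snc support $E$. To find one, start with any resolution. It is a blow-up, so it carries an effective anti-ample divisor. Take a log resolution of this divisor, and add a large multiple of its pullback to an effective exceptional divisor that is anti-ample over the first resolution. Dividing by a power of $p$, we obtain a $\Q$-divisor $D\geq0$ supported on $E$ such that $-D$ is $\pi$-ample, $\lfloor D\rfloor=0$, and $p^jD$ is integral for $j\gg0$.

Grauert--Riemenschneider vanishing holds for excellent surfaces \cite[Theorem 10.4]{Kol13}. Hence $R^1\pi_*\omega_Y$ has finite support. It also follows that $R^2\pi_*\omega_Y=0$, as in \cite[Proposition 3.1]{BKR}: for a general sufficiently ample smooth surface $S\subset Y$, both ends of the exact sequence $R^1\pi_*\omega_S\to R^2\pi_*\omega_Y\to R^2\pi_*\omega_Y(S)$ vanish.

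Fix a closed point $x\in X$ with local ring $(R,\m)$, and replace $Y$ by its base change to $\Spec R$. We write $H^i_x(-)$ for \'etale cohomology on $Y$ with support in $\pi^{-1}(x)$. For coherent sheaves it agrees with Zariski cohomology. For a vector bundle $\mathcal E$, the module $H^i_x(\mathcal E)$ is Matlis dual to $H^{3-i}(Y,\omega_Y\otimes\mathcal E^\vee)$ \cite[10.44]{Kol13}. Put
\[
M\coloneqq H^2_x(\sO_Y)\qquad\text{and}\qquad T\coloneqq H^3_x(\sO_Y).
\]
Then $H^1_x(\sO_Y)=0$ and $\dim_kM<\infty$, and \emph{our goal is to show that $M=0$}. The Artin--Schreier sequence gives
\begin{equation}\label{eq:AS}
H^1_x(\F_p)=0,\qquad H^2_x(\F_p)=M^F,\qquad H^3_x(\F_p)=T^F.
\end{equation}

\subsection{Lifting to Witt vectors}
This step does not use $F$-purity.

\begin{prop}\label{prop:nolift}
There is an integer $n$ such that, for every \'etale $\Z/p^n$-local system $L$ of rank one on $Y$ with $L/pL=\F_p$, the map
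\[
H^2_x(L\otimes W_n\sO_Y)\to M
\]
is zero.
\end{prop}
\begin{proof}
By duality and Serre vanishing, we can choose $n\geq1$ with
\[
H^1_x(\Omega(p^jD))=H^2_x(\sO_Y(p^jD))=0\quad\text{for all }j\geq n.
\]
For $e\geq0$, let $\mathcal B_e$ be the cokernel of $F\colon W_n\sO_Y(p^eD)\to W_n\sO_Y(p^{e+1}D)$. By Lemma \ref{lem:Serre}, it is a subsheaf of $\Omega(p^{n+e}D)$, and $H^0_x$ of the quotient vanishes. Thus $H^1_x(\mathcal B_e)=0$. Since $p$ kills $\mathcal B_e$, we have $L\otimes\mathcal B_e=\mathcal B_e$. Therefore
\[
F^n\colon H^2_x(L\otimes W_n\sO_Y(D))\to H^2_x(L\otimes W_n\sO_Y(p^nD))
\]
is a composite of injections. The target is zero, because its sheaf is an iterated extension of sheaves $\sO_Y(p^jD)$ with $j\geq n$. So the source is zero. Since $D\geq0$ and $\lfloor D\rfloor=0$, the map in the statement factors through this source.
\end{proof}

\begin{lem}\label{lem:count}
If $F$ is injective on $T$, then $F$ is bijective on $M$ and
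\[
\dim_kM\leq\dim_{\F_p}T^F.
\]
\end{lem}
\begin{proof}
The $W(k)$-modules $M_n=H^2_x(W_n\sO_Y)$ have finite length and fit into $F$-equivariant exact sequences $M_{n+1}\to M_n\to T$. An $F$-nilpotent class in $M_n$ maps to zero in $T$. So it lifts to $M_{n+1}$, and the nilpotent component of a lift is again a lift. Hence an $F$-nilpotent class in $M$ lifts to every $M_n$, and it is zero by Proposition \ref{prop:nolift}. This proves bijectivity.

Consider the torsion group $G=H^2_x(\Q_p/\Z_p)$. By \eqref{eq:AS} we have $H^1_x(\Q_p/\Z_p)=0$, so $G[p^n]=H^2_x(\Z/p^n)$. In particular, $G[p]=M^F$ is finite. Proposition \ref{prop:nolift} shows that $p^{n-1}\colon G[p^n]\to G[p]$ is zero for some $n$, so $G$ is finite. Since $G/pG$ embeds in $H^3_x(\F_p)$, we get
\[
|M^F|=|G[p]|=|G/pG|\leq|T^F|.\qedhere
\]
\end{proof}

\subsection{Reduction to Gorenstein canonical singularities}
The first assertion below is also a consequence of \cite{Ma14}.

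\begin{lem}\label{lem:Fpure}
Suppose that $R$ is $F$-pure.
\begin{enumerate}
\item[\textup{(1)}] $F$ is injective on $T$.
\item[\textup{(2)}] If $T^F\neq0$, then $H^0(Y,\omega_Y)=\omega_R\cong R$ and $T=H^3_\m(R)$. Moreover, $T^F\cong\F_p$, and $T^F$ spans the socle of $T$.
\end{enumerate}
\end{lem}
\begin{proof}
Duality gives a nondegenerate pairing $T\times H^0(Y,\omega_Y)\to k$ with $\langle r\xi,\eta\rangle=\langle\xi,r\eta\rangle$ for $r\in R$ and $\langle F\xi,\eta\rangle=\langle\xi,C\eta\rangle^p$. Let $\sigma$ correspond to a Frobenius splitting of $R$. Given $0\neq\xi\in T$, choose $\eta$ with $\langle\xi,\eta\rangle\neq0$ and put $u=\sigma\eta^{p-1}$. Then $u\in R$ by normality, and $C(u\eta)=\eta$ by \eqref{eq:splitting}. Hence
\[
\langle uF\xi,\eta\rangle=\langle\xi,\eta\rangle^p\neq0,
\]
which proves (1).

Suppose that $F\xi=\xi$. For $r\in\m$ and $e\gg0$ we have $F^e(r\xi)=r^{p^e}\xi=0$, so $\m\xi=0$ by (1). As $u\xi\neq0$, the element $u=\sigma\eta^{p-1}$ is a unit. Thus $\eta$ has no zero in codimension one on $\Spec R$, and it generates $\omega_R$. This gives $H^0(Y,\omega_Y)=\omega_R\cong R$. Dually, $T=H^3_\m(R)$ has a one-dimensional socle, and we have seen that this socle contains $T^F$.
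\end{proof}

\begin{prop}\label{prop:Gor}
Suppose that $R$ is $F$-pure, $p>2$, and $M\neq0$. Then
\begin{enumerate}
\item[\textup{(1)}] $R$ is Gorenstein and canonical, and $F$ preserves the socle of $H^3_\m(R)$;
\item[\textup{(2)}] $H^1(Y,\sO_Y)=0$, and $M\to H^2(Y,\sO_Y)$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemmas \ref{lem:count} and \ref{lem:Fpure}, the conclusions of Lemma \ref{lem:Fpure}(2) hold, and $M=k\mu$ with $F\mu=\mu$. The punctured spectrum $U$ of $R$ is Cohen--Macaulay and $(R\pi_*\omega_Y)|_U=\omega_U$. By duality, $(R\pi_*\sO_Y)|_U=\sO_U$. Put $N=H^1(U,\sO_U)=H^2_\m(R)$. Since the boundary map $\partial\colon H^2(U,\sO_U)\to T$ is an isomorphism, we have an exact sequence
\begin{equation}\label{eq:four}
0\to H^1(Y,\sO_Y)\to N\xrightarrow{\partial}M\to H^2(Y,\sO_Y)\to0.
\end{equation}
All the assertions therefore follow once we show that $N=0$. Suppose that $N\neq0$. Note that $N$ is finite-dimensional by normality, and $F$ is bijective on it by $F$-purity.

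\emph{The cup product $N\times N\to H^2(U,\sO_U)$ is nondegenerate.}
Let $\alpha\in N$ be the class of an extension $0\to\sO_U\to\mathcal E\to\sO_U\to0$. If $\alpha\cup N=0$, then $H^2(U,\sO_U)\to H^2(U,\mathcal E)$ is injective. By local duality, $\Hom(\mathcal E,\omega_U)\to\Hom(\sO_U,\omega_U)$ is surjective. As $\omega_U\cong\sO_U$, the extension splits and $\alpha=0$.

Since $p$ is odd, the cup product is alternating, so $\dim_kN\geq2$. By \eqref{eq:four}, the $F$-stable subspace $H^1(Y,\sO_Y)$ of $N$ is nonzero. Choose $\gamma\in H^1(Y,\F_p)$ with nonzero image in it, and $\alpha\in N$ with $\gamma\cup\alpha\neq0$. Then
\[
\gamma\cup\partial\alpha=\pm\partial(\gamma\cup\alpha)\neq0.
\]
This has two consequences. First, $\gamma\cup\mu$ generates $H^3_x(\F_p)\cong\F_p$. Second, $N\to M$ is surjective. So $H^2(Y,\sO_Y)=0$, and $H^2(Y,\F_p)=0$ by the Artin--Schreier sequence.

\emph{The class $\mu$ lifts to every length after a twist.}
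We construct rank one $\Z/p^n$-local systems $L_n$ with $L_n/pL_n=\F_p$, and lifts $\mu_n\in H^2_x(L_n)$ of $\mu$. Start with $(L_1,\mu_1)=(\F_p,\mu)$. The kernel of $(\Z/p^{n+1})^\times\to(\Z/p^n)^\times$ is $\F_p$ and $H^2(Y,\F_p)=0$, so $L_n$ lifts to some $L_{n+1}$. The sequence
\[
0\to\F_p\to L_{n+1}\to L_n\to0
\]
gives an obstruction in $H^3_x(\F_p)$ to lifting $\mu_n$. For $c\in\F_p$, twisting $L_{n+1}$ by the character $1+p^nc\gamma$ changes this extension by the pullback of $c\gamma$ along $L_n\to\F_p$. It therefore changes the obstruction by $\pm c\,\gamma\cup\mu$. A suitable $c$ makes the obstruction zero, and we obtain $\mu_{n+1}$.

The classes $\mu_n$ contradict Proposition \ref{prop:nolift}. Hence $N=0$.
\end{proof}

\subsection{A crepant blow-up}
The bound $p>5$ enters through the inequality $5(p+1)/6<p$ in the next proof.

\begin{lem}[\textup{cf.~\cite[Section 2]{Rei80}}]\label{lem:blowup}
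Suppose that $p>5$, that $R$ is Gorenstein and canonical, and that $F$ preserves the socle of $H^3_\m(R)$. Then the normalized blow-up $Z$ of some $\m$-primary ideal is crepant.
\end{lem}
\begin{proof}
Such blow-ups and their discrepancies are compatible with completion, so we may complete $R$. Choose a minimal reduction $(t_1,t_2,t_3)$ of $\m$. Then $R$ is free, say of rank $e$, over $A=k[[t_1,t_2,t_3]]$. Let $\n$ be the maximal ideal of $A$.

For $c\in\{1,2\}$, the blow-up of $\Spec A$ with weights $(c,1,1)$ has one exceptional divisor, of discrepancy $c+1$. Let $O$ be the local ring of this divisor, with uniformizer $t=t_3$, and let $\overline O$ be its integral closure in the fraction field of $R$. The normalized blow-up $Z$ of $(t_1,t_2^c,t_3^c)R$ is finite over the weighted blow-up. We claim that $Z$ is crepant if there are an $A$-basis $u_1,\dots,u_e$ of $R$ and integers $n_i$ such that
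\begin{equation}\label{eq:criterion}
u_i/t^{n_i}\in\overline O\qquad\text{and}\qquad 2\sum_i n_i=(c+1)e.
\end{equation}
Indeed, let $\tau$ generate $\omega_R=\Hom_A(R,A)$. Over $O$, the sheaf $\omega_Z$ is $\Hom_O(\overline O,t^{-c-1}O)$, and it contains $\tau$ because $R$ is canonical. Thus $(v,w)\mapsto t^{c+1}\tau(vw)$ is an $O$-valued bilinear form on the free $O$-module $\overline O$. Its Gram determinant on the elements $u_i/t^{n_i}$ is $\det(\tau(u_iu_j))$, which is a unit. So the form is perfect. This means that $\tau$ generates $\omega_Z$ at the generic point of every exceptional divisor, as claimed.

Suppose first that $\m^2\not\subseteq\n R$. Choose a basis with $u_1=1$, $u_2,\dots,u_{e-1}\in\m$, and $u_e\in\m^2$. Since $\m$ is integral over $\n R$, condition \eqref{eq:criterion} holds with $c=1$ and $(n_i)=(0,1,\dots,1,2)$.

Suppose now that $\m^2\subseteq\n R$. Then $e\leq2$, because $R/\n R$ is Gorenstein. Frobenius does not preserve the socle of $H^3_\n(A)$, so $e=2$ and $R=A[z]/(z^2-f)$ with $f\in\n$. Put $h=(p-1)/2$. The socle is spanned by $[z/(t_1t_2t_3)]$, which $F$ sends to $[zf^h/(t_1t_2t_3)^p]$. Our hypothesis thus reads
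\begin{equation}\label{eq:Fedder}
f^h\in(t_1^p,t_2^p,t_3^p)+k\cdot(t_1t_2t_3)^{p-1}.
\end{equation}
In particular, $\ord f\geq3$. If $\ord f\geq4$, the basis $1,z$ satisfies \eqref{eq:criterion} with $c=1$ and $(n_i)=(0,2)$. If $\ord f=3$, then by Weierstrass preparation we may change the coordinates of $A$ and rescale $z$ so that
\[
f=t_1^3+at_1+b,\qquad a,b\in k[[t_2,t_3]].
\]
Let $\kappa=\min\{\frac12\ord a,\frac13\ord b\}$. If $\kappa\geq2$, the basis $1,z$ satisfies \eqref{eq:criterion} with $c=2$ and $(n_i)=(0,3)$.

It remains to exclude $\kappa<2$, that is, $\kappa\leq5/3$. This is a form of the well-known $F$-purity of Du Val singularities for $p>5$, and we check it directly. Let $g=t_1^3+a_0t_1+b_0\neq t_1^3$ be the initial form of $f$ for the weights $(\kappa,1,1)$. The coefficients of $t_1^{p-1}$ and $t_1^{p-2}$ in $g^h$ have degree at most
\[
\kappa(h+1)\leq5(p+1)/6<p
\]
in $t_2,t_3$, so they vanish by \eqref{eq:Fedder}. As a polynomial in $t_1$, we can therefore write $g^h=P+t_1^pQ$ with $\deg P\leq p-3$ and $Q$ monic of degree $h-1$. The terms of degree at least $p$ in the identity $g\,(g^h)'=hg'g^h$ give $gQ'=hg'Q$. The cubic $g$ has a simple root over the algebraic closure of $k(t_2,t_3)$, and the order of $Q$ at this root must then be congruent to $h$ modulo $p$. This is impossible, since $\deg Q<h<p$.
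\end{proof}

\subsection{Grauert--Riemenschneider vanishing}

\begin{proof}[Proof of Theorem \ref{thm:GR}]
For a canonical threefold $X$, let $\nu(X)$ be the number of exceptional divisors over $X$ of discrepancy zero. It is finite, since each of them appears on every resolution, and it does not increase on passing to an open subset.

By Proposition \ref{prop:Gor}, any counterexample has an open subset that is a Gorenstein canonical counterexample. Among these, choose $X$ with $\nu(X)$ minimal, and a point $x$ at which vanishing fails. After shrinking $X$, we may assume that it is affine and Frobenius split, with $\omega_X\cong\sO_X$.

By Proposition \ref{prop:Gor} and Lemma \ref{lem:blowup}, there is a crepant normalized blow-up $\rho\colon Z\to X$ centered at $x$. Then $Z$ is canonical, $\omega_Z\cong\sO_Z$, and $\nu(Z)<\nu(X)$. The section of $\omega_X^{1-p}$ defining a splitting pulls back to a section of $\omega_Z^{1-p}$, so $Z$ is $F$-pure by \eqref{eq:splitting}. By minimality, the theorem holds for $Z$.

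Thus a resolution $\psi\colon Y'\to Z$ satisfies $R\psi_*\omega_{Y'}=\omega_Z\cong\sO_Z$. The Leray spectral sequence gives
\[
R^1(\rho\psi)_*\omega_{Y'}\cong R^1\rho_*\sO_Z\hookrightarrow R^1(\rho\psi)_*\sO_{Y'}.
\]
The last sheaf vanishes at $x$ by Proposition \ref{prop:Gor}(2). This contradicts the choice of $x$.
\end{proof}

\subsection{Small characteristics}

\begin{proof}[Proof of Theorem \ref{thm:small}]
(1) Suppose that $M\neq0$. By Proposition \ref{prop:Gor} and Lemma \ref{lem:count}, the ring $R$ is canonical and $F$ is bijective on $H^2(Y,\sO_Y)\cong M$. But for a resolution of a klt threefold singularity in any positive characteristic, $F$ is nilpotent on $H^i(Y,\sO_Y)$ for all $i>0$ \cite[Theorem 4.7]{BBK}. This is a contradiction.

(2) If $R$ is $F$-rational, then $H^3_\m(R)$ has no nonzero proper $F$-stable submodule \cite{Smi97}. Hence it equals its nonzero quotient $T$, and $F$ is injective on it. An element of $T^F$ generates an $F$-stable submodule of finite length, so $T^F=0$. Lemma \ref{lem:count} gives $M=0$.
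\end{proof}

\end{document}
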